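\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{The density of wandering points for the Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every number field, we find the order of magnitude of the number of elements of bounded height with infinite orbit under the Mahler measure. A positive proportion of the units wander, except in an explicit list of fields without wandering points and in one family of octic fields, where wandering units exist but have density zero. In fields without intermediate subfields whose Galois group is neither cyclic nor dihedral, the proportion of wandering units tends to one with the degree.
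\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in\C$ be algebraic, with minimal polynomial $a(x-\alpha_1)\cdots(x-\alpha_d)$ over $\Z$. Its \emph{Mahler measure}
\[
M(\alpha)=|a|\prod_{i=1}^d\max\{1,|\alpha_i|\}
\]
is an algebraic integer, and its Weil height is $h(\alpha)=d^{-1}\log M(\alpha)$. We call $\alpha$ \emph{preperiodic} if the iterates $M^k(\alpha)$ take finitely many values, and \emph{wandering} otherwise. A finite orbit ends at a fixed point, which is a positive integer, a Pisot number or a Salem number.

The iteration of $M$ was introduced by Dubickas \cite{Dub02}, who expected a generic orbit to be infinite (see the account in \cite{FPZ20}). Fili, Pottmeyer and Zhang \cite[Theorem 3]{FPZ20} proved that a unit of degree $d\ge5$ with Galois group $A_d$ or $S_d$ wanders, unless it is conjugate to a Pisot number up to sign and inversion. In \cite{FPZ22} they took up Dubickas's question of which fields contain a wandering point. Their main theorem says that an abelian field contains one exactly when its maximal real subfield has Galois group other than $C_1$, $C_2$, $C_3$ and $C_2\times C_2$. They also settled the fields of degree at most $5$ and the Galois fields of degree at most $9$.

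In this paper we ask \emph{how many} points wander, and we allow an arbitrary number field. To state the answer, say that an element of a totally real field is \emph{once positive} if it is positive under exactly one embedding of that field. The following fields, all of degree at most $12$, will be called \emph{exceptional}.
\begin{enumerate}[label=(E\arabic*)]
\item Fields of degree at most $3$, real biquadratic fields, and CM-fields whose maximal real subfield is one of these; totally imaginary quartic fields; totally imaginary Galois fields of degree $6$.
\item $T(\sqrt a)$, where $T$ is real quadratic, cyclic cubic or real biquadratic, and $a\in T$ is once positive.
\item $T(\sqrt a,\sqrt b)$, where $T$ is real quadratic and $a,b\in T$ are once positive, under different embeddings.
\item $T(\sqrt a,\sqrt{a'})$, where $T$ is cyclic cubic, $a\in T$ is once positive, and $a'\ne a$ is a conjugate of $a$.
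\item The compositum of a real quadratic field and a totally imaginary quartic field which has no real quadratic subfield.
\end{enumerate}
We call a field $K$ \emph{thin} if $K=T(\sqrt a)$, where $T$ is real biquadratic, $a\in T$ is positive under exactly two embeddings, and $K$ is not a biquadratic extension of the quadratic field on which these two embeddings agree. An example is $\Q\big(\sqrt{\sqrt2+\sqrt5}\big)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $K$ be a number field of unit rank $r$, and let $\cW_K(\cH)$ be the number of wandering points $\alpha\in K$ with $h(\alpha)\le\cH$.
\begin{enumerate}[label=(\roman*)]
\item If $K$ is neither exceptional nor thin, then the wandering units have positive lower density among the units of $K$, and $\cW_K(\cH)\asymp_K\cH^r$ as $\cH\to\infty$.
\item If $K=T(\sqrt a)$ is thin, then its wandering points are precisely the units of infinite order with $N_{K/T}(\alpha)=\pm1$. Thus $\cW_K(\cH)\asymp_K\cH^2$, whereas $r=5$.
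\item If $K$ is exceptional, then $\cW_K(\cH)=0$.
\end{enumerate}
\end{thm}

In particular, a positive proportion of the units wander in every field of degree greater than $12$. Thin fields are not Galois, so in the main theorem of \cite{FPZ22} the existence of a wandering unit can be replaced by positive density. Part (ii) shows that for general fields the first does not imply the second.

Our second result confirms Dubickas's expectation for the units of a large class of fields.

\begin{thm}\label{thm:primitive}
Let $K$ be a number field with no subfields other than $\Q$ and $K$, and suppose that the Galois group $G$ of its Galois closure is neither cyclic nor dihedral. Order the units $\alpha\in K$ by the Euclidean length of $(\log|x(\alpha)|)_{x:K\to\C}$. Then the preperiodic units have upper density at most $C|G|^{-1/65}$, where $C$ is an absolute constant.
\end{thm}

This is best possible apart from the value of the exponent (Remark \ref{rmk:sharp}). We do not prove that the density in Theorem \ref{thm:main}(i) exists, nor that it is bounded below independently of $K$. We also leave open whether the proportion of wandering units tends to one in cyclic fields of large prime degree.

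As in \cite{FPZ22}, we use Dirichlet's theorem to prescribe the sizes of the conjugates of a unit. For a density statement, however, the construction has to survive arbitrary small perturbations. Section \ref{sec:prelim} describes how an orbit can end. Section \ref{sec:prim} reduces the problem to orbits which end in a Salem number or in a Pisot number whose field has a quadratic or cubic subfield. Sections \ref{sec:small}--\ref{sec:quartic} treat the fields that remain, and the last two sections prove the theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K\subset\C$ has degree $n$ and Galois closure $L$, and $G=\Gal(L/\Q)$. We write $c\in G$ for complex conjugation and put $c_\gamma=\gamma c\gamma^{-1}$. Let $X$ be the $G$-set of embeddings of $K$, let $x_0$ be the inclusion, and let $H$ be its stabilizer. We may freely replace $K$ by a conjugate field.

For a transitive $G$-set $Y$, give $\R^Y$ the orthonormal basis $(e_y)$. Let $V_Y$ be the subspace of functions with sum zero, and $\bar v$ the projection of $v$ to $V_Y$. Superscripts denote fixed vectors, and $U_Y=V_Y^c$. The vectors $\ell(\alpha)=(\log|x(\alpha)|)_{x\in X}$, for units $\alpha\in K$, form a lattice in $U_X$. We call $K$ \emph{rich} if there is a nonempty open cone in $U_X\setminus\{0\}$ such that every unit with $\ell(\alpha)$ in this cone wanders. If $K$ is not rich, then the rays of the preperiodic units are dense in $U_X$.

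A nonempty, proper, $c$-invariant subset $S\subset X$ is \emph{admissible}. We write $C_S$ for the open convex cone of all $f\in U_X$ which are positive on $S$ and negative elsewhere.

Let $\alpha\in K^\times$ not be a root of unity. Put
\[
F_k(\gamma)=\log|\gamma M^k(\alpha)|,\qquad S_k=\{\gamma\in G:F_k(\gamma)>0\},
\]
and let $H_k$ be the stabilizer of $M^k(\alpha)$. If $M^k(\alpha)$ is an algebraic integer, then
\begin{equation}\label{eq:step}
F_{k+1}=|H_k|^{-1}F_k*S_k,\qquad\text{where }(F*S)(\gamma)=\sum_{s\in S}F(\gamma s).
\end{equation}
A Mahler measure exceeds the moduli of its other conjugates \cite{AM,DD}. So for $k\ge1$ the maximum of $F_k$ is attained exactly on $H_k$, and we obtain:
\begin{enumerate}[label=(P\arabic*)]
\item $M^k(\alpha)$ is a fixed point if and only if $F_k$ is constant on $S_k$.
\item If $S_k$ is a subgroup, then $M^{k+1}(\alpha)$ is a fixed point.
\end{enumerate}
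Hence the fate of $\alpha$ is determined by any one $F_k$ in \eqref{eq:step}, up to a positive factor. We write $\propto$ for equality up to such a factor. If $\alpha$ is a unit, we always put $f=\ell(\alpha)$. Then
\begin{equation}\label{eq:w}
F_k(\gamma)\propto\ip f{\gamma w_k},\qquad w_0=\bar e_{x_0},\qquad w_{k+1}\propto\sum_{\gamma\in S_k}\gamma w_k.
\end{equation}
Here $w_1\propto\bar1_S$ with $S=\{f>0\}$, and $w_k\in U_X$ for $k\ge1$.

We say that $v\ne0$ is \emph{isolated} if $(\R[G]v)^c=\R v$, and then put $\sigma_v(\gamma)=\ip v{\gamma v}/\ip vv$. Since $cS_k=S_k$, an isolated vector satisfies
\begin{equation}\label{eq:isolated}
\ip f{\gamma v}=\ip fv\,\sigma_v(\gamma),\qquad\sigma_v*S_k=\sigma_v(S_k)\,\sigma_v,
\end{equation}
where $\sigma_v(S_k)=\sum_{\gamma\in S_k}\sigma_v(\gamma)$.

The first lemma explains why only units have to be counted.

\begin{lemma}\label{lem:nonunit}
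Every wandering point is a unit.
\end{lemma}
\begin{proof}
Let $\alpha\ne0$ be a non-unit of degree $d$ with $j$ conjugates outside the unit circle. We may assume $0<j<d$, as otherwise $M(\alpha)\in\Z$. If $a$ and $a_0$ are the leading and constant coefficients of its minimal polynomial, then $F_1$ has mean $(1-j/d)\log|a|+(j/d)\log|a_0|>0$. Rescale each $F_k$, $k\ge1$, to have mean $1$. Then $F_{k+1}=|S_k|^{-1}F_k*S_k$, so $\|F_k\|_2$ is nonincreasing.

Along a subsequence, $S_k=S$ is constant and $F_k\to F$. The average of the translates $F(\,\cdot\,s)$, $s\in S$, has the same norm as $F$, and $1\in S$. By strict convexity, $F$ is right invariant under $\langle S\rangle$. As $F(1)=\max F\ge1$, we get $\langle S\rangle\subset S_k=S$ for large $k$ in the subsequence. Now apply (P2).
\end{proof}

\begin{lemma}\label{lem:subfield}
If a subfield $K'\subset K$ is rich, then so is $K$.
\end{lemma}
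\begin{proof}
Take a vector without zero coordinates in a wandering cone for $K'$, and pull it back to $X$. If the direction of $\ell(\alpha)$ is close to this pullback, then $\ell(N_{K/K'}\alpha)$ lies in the cone, and $\{\ell(\alpha)>0\}$ is the preimage of $\{\ell(N_{K/K'}\alpha)>0\}$. So the functions $F_1$ of $\alpha$ and of $N_{K/K'}\alpha$ are proportional.
\end{proof}

We will use three kinds of \emph{model graphs} $Y$, each with a vertex $y$ and a function $g_0$ of the distance from $y$. They give stable versions of the constructions for cyclic groups, $C_2^3$ and $C_3^2$ in \cite{FPZ22}.
\begin{itemize}
\item The cycle $\Z/m$, with $m=6$ or $m\ge5$ odd; $y=0$ and $g_0(u)=\cos(2\pi u/m)$.
\item The cube $\{\pm1\}^3$; $y=(1,1,1)$ and $g_0(u)=u_1+u_2+u_3$.
\item The set $\{1,2,3\}^2$, two points being adjacent if they agree in one coordinate; $g_0$ equals $4,1,-2$ at distance $0,1,2$ from $y=(1,1)$.
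\end{itemize}

\begin{lemma}\label{lem:model}
Let a subgroup $G'\le G$ act transitively by automorphisms on a model graph. Suppose that, for a unit $\alpha$ and some $k\ge0$, the function $F_k$ vanishes off $G'$ and $F_k(\gamma)\propto g(\gamma y)$ on $G'$. If $g$ is close enough to $g_0$, then $\alpha$ wanders.
\end{lemma}
\begin{proof}
The function $g_0$ has no zeros, and $\{g_0>0\}$ is a ball about $y$ on which $g_0$ is not constant. Let $A$ be the symmetric operator on $V_Y$ which sums over balls of this radius. We claim that $Ag_0=\|A\|g_0$. For the hexagon, the cube and the last graph, $Ag_0=2g_0$, and the other eigenvalues lie in $\{0,-1,-2\}$. For odd $m$, the eigenvalue of $g_0$ is $1/(2\sin(\pi/2m))>m/\pi$, and the others have modulus at most $1/\sin(2\pi/m)\le m/4$.

Thus $A/\|A\|$ preserves every small Euclidean ball about $g_0$. On such a ball, \eqref{eq:step} replaces $g$ by $Ag$ up to a positive factor. By (P1), no fixed point is reached.
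\end{proof}

Next we look at the end of a finite orbit. For a maximal subgroup $B\ni c$ of $G$, with $Y=G/B$ and base point $y$, define the compact set
\[
P_B=\{e_y-\mu:\mu\text{ is a $c$-invariant probability vector on }Y\setminus\{y\}\}.
\]
Every $e_y-\mu$ generates the module $V_Y$, whether or not $\mu$ is $c$-invariant (compare \cite{Mig}). Indeed, if $a\in V_Y$ is orthogonal to all its translates, then the set where $a$ is maximal is closed under the arcs $\gamma y\to\gamma u$, $u\in\supp\mu$. By primitivity these arcs form a strongly connected graph, so $a=0$.

\begin{lemma}\label{lem:end}
Let $\alpha\in K$ be a unit of infinite order whose orbit ends at $\beta$. Let $k\ge1$ and $W=\R[G]w_k$.
\begin{enumerate}[label=(\roman*)]
\item There is a $G$-map $\phi:V_X\to V_{G\beta}$ which vanishes on $W^\perp$ and sends $f$ to $\ell(\beta)=(\log|\beta'|)_{\beta'\in G\beta}$.
\item If $\beta$ is a Pisot number, there are a maximal subgroup $B\ni c$ and a surjective $G$-map $\phi:V_X\to V_{G/B}$ which vanishes on $W^\perp$ and has $\phi f\in P_B$.
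\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:w}, $\log|\gamma\beta|=\ip f{\gamma w}$ for some $w\in W$. Average $w$ over the stabilizer of $\beta$, and put $(\phi v)(\gamma\beta)=\ip v{\gamma w}$. For (ii), the norm of $\beta$ to a minimal subfield $L^B\ne\Q$ of $\Q(\beta)$ again has just one conjugate outside the unit circle. So we compose $\phi$ with summation over the fibres of $G\beta\to G/B$ and rescale. The image contains a generator.
\end{proof}

Salem numbers do occur as measures of nonreciprocal units \cite{Dub16}. The next lemma shows that reaching one, after any number of steps, forces a symmetry at the start of the orbit.

\begin{lemma}\label{lem:salem}
Let $f=\ell(\alpha)\in C_S$, and suppose that the orbit of $\alpha$ ends at a Salem number. Then there is a proper subgroup $R<G$ such that
\begin{enumerate}[label=(\roman*)]
\item $c_\gamma\in R$ and $c_\gamma S=X\setminus S$ for every $\gamma\notin R$, and
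\item $R$ preserves the line spanned by some nonzero $v\in U_X\cap\R[G]\bar1_S$.
\end{enumerate}
In particular, $|S|=n/2$ and $K$ is totally imaginary.
\end{lemma}
\begin{proof}
Let $\beta$ be the Salem number and $R$ the stabilizer of $\{\beta,\beta^{-1}\}$. Write $\rho\beta=\beta^{\sigma(\rho)}$ for $\rho\in R$. With $w$ as in the last proof, $v=\sum_{\rho\in R}\sigma(\rho)\rho w$ has $\ip fv=|R|\log\beta\ne0$. This gives (ii).

For $\gamma\notin R$ we have $|\gamma^{-1}\beta|=1$, so $c_\gamma\beta=\beta^{-1}$. These elements $c_\gamma$ generate a normal subgroup $D$ of $R$. Define
\[
(\Pi F)(\gamma)=|D|^{-1}\sum_{\delta\in D}\sigma(\delta)F(\delta\gamma).
\]
Then $\Pi F_k=F_k$ for large $k$. Suppose that $\Pi F_{k+1}=F_{k+1}$. The operator $\Pi$ commutes with $F\mapsto F*S_k$, and both $F_k$ and $\Pi F_k$ have sum zero. Evaluating \eqref{eq:step} at $1$ therefore gives
\[
\tfrac12\|F_k\|_1=\sum_{S_k}F_k=\sum_{S_k}\Pi F_k\le\tfrac12\|\Pi F_k\|_1\le\tfrac12\|F_k\|_1.
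\]
Equality in the triangle inequality yields
\begin{equation}\label{eq:signs}
F_k(c_\gamma\tau)F_k(\tau)\le0\qquad(\gamma\notin R,\ \tau\in G).
\end{equation}
If $k\ge1$, then $\beta_k=M^k(\alpha)$ is real, so $F_k(c_\gamma\gamma)=F_k(\gamma c)=F_k(\gamma)$. By \eqref{eq:signs}, $F_k$ vanishes off $R$. As for $\beta$, it follows that $\delta\beta_k=\beta_k^{\sigma(\delta)}$ for $\delta\in D$. Hence $F_k(\delta\rho)=F_k(\rho\cdot\rho^{-1}\delta\rho)=\sigma(\delta)F_k(\rho)$ for $\rho\in R$, and so $\Pi F_k=F_k$. By descending induction \eqref{eq:signs} holds for $k=0$, which proves (i).
\end{proof}

\section{Primitive actions of degree at least four}\label{sec:prim}

The aim of this section is the following criterion.

\begin{prop}\label{prop:prim}
If some maximal subgroup of $G$ contains $c$, has index at least $4$, and is intransitive on $X$, then $K$ is rich.
\end{prop}

Choose such a subgroup $B$ of least index $m$, let $Y=G/B$ with base point $y$, and assume that $K$ is not rich. Consider the maximal subgroups $B'\ni c$ with $V_{G/B'}\cong V_Y$, and put
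\[
Z_{B'}=\{\psi p:\psi\in\Hom_G(V_{G/B'},V_Y),\ p\in P_{B'}\},\qquad Z=\bigcup_{B'}Z_{B'}.
\]
These cones in $U_Y$ are stable under $\End_G(V_Y)$. They are closed, since $P_{B'}$ is a compact set of generators. Moreover, $\psi\bar e_y$ is interior to $Z_B$ for every automorphism $\psi$ of $V_Y$.

For a $B$-invariant admissible set $S$, define $\phi_S:V_X\to V_Y$ by $(\phi_Sv)(\gamma y)=\sum_{x\in\gamma S}v(x)$.

\begin{lemma}\label{lem:cover}
Each $\phi_S$ is surjective, and $\phi_S(C_S)$ is an open subset of $U_Y$ contained in $Z$. If $Y$ is a quotient of $X$, then $Z=U_Y$.
\end{lemma}
\begin{proof}
Let $\alpha$ be a preperiodic unit with $f\in C_S$. We apply Lemma \ref{lem:end} with $k=1$. Since $W^\perp=\ker\phi_S$, the maps $\phi$ given there factor through $\phi_S$, so their images are isomorphic to quotients of $V_Y$. Every nonzero quotient of $V_Y$ has a nonzero $B$-fixed vector.

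If $\beta$ were a Salem number, the $c$-fixed vectors of $\R[G]\ell(\beta)$ would be the multiples of $e_\beta-e_{1/\beta}$. Then $B$ would fix $\beta$. This contradicts maximality, because $\Q\subsetneq\Q(\beta+\beta^{-1})\subsetneq\Q(\beta)$.

So $\beta$ is a Pisot number, and we get a surjection $\phi:V_X\to V_{G/B'}$ with $\phi f\in P_{B'}$. Then $B'$ is intransitive on $X$, and $B$ is intransitive on $G/B'$. If $[G:B']\le3$, then $B$ fixes a point of $G/B'$ and is conjugate to $B'$, which is absurd. Hence $[G:B']\ge m$. Comparing dimensions, $\phi_S$ is surjective and $\phi=\theta\phi_S$ with $\theta$ an isomorphism. So $\phi_Sf\in Z$. The rays of such $f$ are dense in $C_S$, which proves the first claim.

If $Y$ is a quotient of $X$, then $L^B$ is not rich by Lemma \ref{lem:subfield}. The same argument then applies to all its preperiodic units of infinite order, with the identity in place of $\phi_S$.
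\end{proof}

A primitive permutation group with a nontrivial suborbit of length at most $2$ is cyclic or dihedral of prime degree \cite[\S\S8, 18]{Wie}. Suppose that $G$ acts in this way on $Y$. The group $H$ is intransitive on $Y$, so it fixes a point, and $L^B$ embeds in $K$. But $L^B$ is rich by Lemma \ref{lem:model}, a contradiction. From now on, all orbits of $B$ on $Y\setminus\{y\}$ have at least $3$ points. We show that the cones $Z_{B'}$ barely overlap.

\begin{lemma}\label{lem:separate}
Let $g=\psi p\in Z_B$ generate $V_Y$, where $p\in P_B$. If $g\in Z_{B'}$ with $B'\ne B$, then $p=e_y-e_u$ for some $u$, and $B'$ is the stabilizer of $u$.
\end{lemma}
\begin{proof}
Let $Y'=G/B'$ with base point $y'$, and write $p=e_y-\mu$. There is an isomorphism $\theta$ with $\theta p\in P_{B'}$. Write $(\theta v)(z)=\ip v{a_z}$ with $a_z\in V_Y$, for $z\in Y'$. Let $A_z\subsetneq Y$ be the set where $a_z$ is maximal, and put $D_u=\{z:u\in A_z\}$. All the sets $A_z$ and $D_u$ have the same size $q$, and the $D_u$ are distinct by primitivity.

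For $z\ne y'$ we have $a_z(y)\le\sum_u\mu(u)a_z(u)$, so $y\in A_z$ implies $\supp\mu\subset A_z$. Fix $u\in\supp\mu$. Then $D_y\setminus D_u=\{y'\}$, and $D_u\setminus D_y=\{u'\}$ for some $u'$. The $G$-map $e_x\mapsto1_{D_x}$ sends $e_y-e_u$ to the generator $e_{y'}-e_{u'}$, so it is bijective from $V_Y$ to $V_{Y'}$. Hence $\{x,x'\}\mapsto D_x\triangle D_{x'}$ is a bijection between the edges of the graphs $\Gamma=G\{y,u\}$ and $\Gamma'=G\{y',u'\}$. Both graphs thus have the same valency $\delta\ge3$. The edges of $\Gamma$ leaving $A_z$ correspond to the edges of $\Gamma'$ at $z$, so there are $\delta$ of them.

We claim that $q\in\{1,m-1\}$, by the usual argument with edge atoms (compare \cite[\S3.3]{GR}). Suppose not. Among the sets $A\subset Y$ with $2\le|A|\le m-2$, minimize first the number $\partial A$ of edges leaving $A$, and then $|A|$. Then $|A|\le m/2$ and $\partial A\le\delta$, so $\partial A$ is minimal among all nonempty proper subsets. By primitivity some translate $A'\ne A$ meets $A$. Both $\partial(A\cap A')+\partial(A\cup A')$ and $\partial(A\setminus A')+\partial(A'\setminus A)$ are at most $2\partial A$. So $A\cap A'$ and $A\setminus A'$ have minimal boundary, and must be singletons. Thus $|A|=2$ and $2\delta-2\le\partial A\le\delta$, a contradiction.

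If $q=1$, then $D_y=\{y'\}$ and $B=B'$. So $q=m-1$ and $A_{y'}=Y\setminus\{u\}$. This determines $u$ and shows that $B'$ fixes it.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $m\ge5$, and let $\Omega\subset Z$ be a connected open subset of $U_Y$ consisting of generators of $V_Y$. If $\Omega$ meets the interior of $Z_B$, then $\Omega\subset Z_B$.
\end{lemma}
\begin{proof}
For $u\ne y$ fixed by $c$, the subspace $\End_G(V_Y)(e_y-e_u)$ has dimension $\dim V_Y^B$. Its codimension in $U_Y$ is the number of $c$-orbits minus the number of $B$-orbits on $Y$. This is at least $2$: every $B$-orbit in $Y\setminus\{y\}$ contains at least two $c$-orbits, and if there is only one, it has at least four points including $u$, and so contains at least three. Removing these subspaces from $\Omega$ leaves a connected dense subset. On it, $Z_B$ is disjoint from the other closed sets $Z_{B'}$ by Lemma \ref{lem:separate}.
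\end{proof}

Let $\pi$ denote averaging over $B$. Since $\pi P_B\subset P_B$ and $\pi$ commutes with $G$-maps,
\begin{equation}\label{eq:average}
\text{if $g\in Z_B$ generates $V_Y$, then so does $\pi g$.}
\end{equation}
Note also that $V_Y^B\ne V_Y^c$. We now reach a contradiction in two cases.

\subsection{Proof of Proposition \ref{prop:prim} when $V_Y$ is reducible}
Here $m\ge5$. Choose an irreducible submodule $V_2$ with $V_2^B\ne V_2^c$. Let $V_1\neq 0$ be its orthogonal complement, let $P_1,P_2$ be the projections, and put $g_1=P_1\bar e_y$. For each $B$-orbit $O\subset X$, surjectivity of $\phi_O$ gives
\[
\ip{\phi_O^*g_1}{1_O}=m^{-1}\tr(\phi_O\phi_O^*P_1)>0.
\]
So the space $\Hom_G(V_Y,V_X)g_1$ of $B$-invariant functions contains a function without zeros. Let $S$ be the set where this function is positive. Then $\phi_S(C_S)$ contains $\psi g_1$ for some $\psi\in\End_G(V_Y)$, and by openness we may take $\psi$ invertible. Hence $g_1$ is interior to $Z$. Applying $P_1+\lambda P_2$ for $\lambda>0$, we see that all of $g_1+V_2^c$ is interior to $Z$.

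For $v\in V_2$, the vector $g_1+v$ fails to generate $V_Y$ exactly when $v$ lies in $J=\Hom_G(V_1,V_2)g_1$. We have $J\subsetneq V_2^B\subsetneq V_2^c$, because $P_2\bar e_y\notin J$. So $g_1+(V_2^c\setminus J)$ is a connected set of generators, interior to $Z$ and containing $\bar e_y$. Lemma \ref{lem:connected}, applied to a neighbourhood, puts this set inside $Z_B$. Taking $0\ne v\in V_2^c$ orthogonal to $V_2^B$, we get $\pi(g_1+v)=g_1$, contrary to \eqref{eq:average}.

\subsection{Proof of Proposition \ref{prop:prim} when $V_Y$ is irreducible}
Now every nonzero vector is a generator. The adjacency operator of an invariant graph is scalar on $V_Y$, so $G$ is transitive on unordered pairs in $Y$. For $x\in X$, call $A_x=\{\gamma y:x\in\gamma S\}$ a \emph{block}. The blocks form one $G$-orbit. Replacing $S$ by its complement, we may assume that their size $q$ is at most $m/2$. For $x\in S$ and $x'\notin S$, the vector $(1+c)(e_x-e_{x'})$ is in the closure of $C_S$. So the closure of $\phi_S(C_S)$ contains
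\begin{equation}\label{eq:blocks}
(1+c)(1_A-1_{A'})\qquad\text{for all blocks }A\ni y,\ A'\not\ni y.
\end{equation}
If $q=1$, then $Y$ is a quotient of $X$, and $Z=U_Y$.

Let $m=4$. Then $G$ acts as $A_4$ or $S_4$, every $B'$ is a point stabilizer, and $Z$ consists of real multiples of vectors $e_u-\mu$. Number $Y$ so that $y=1$ and $c$ acts trivially or as $(34)$. Whether $q=1$ or $q=2$, we find $(1,1,-1,-1)\in Z$, a contradiction.

Let $m\ge5$. If $q=1$, Lemma \ref{lem:connected} gives $U_Y=Z_B$, contrary to \eqref{eq:average}. So $q\ge2$. The convex open set $\phi_S(C_S)$ contains $\phi_S\phi_S^*\bar e_y$ and does not contain $0$. By Lemma \ref{lem:connected}, the vectors \eqref{eq:blocks} lie in $Z_B$.

Suppose that $G$ is doubly transitive on $Y$. Then $Z_B=\R P_B$, so these vectors are nonpositive off $y$. Any two points lie in some block, and are avoided by some block. Taking $A\supset\{y,z\}$, we see that every block $A'\not\ni y$ meets $\{z,cz\}$, for every $z\ne y$. Hence $z\ne cz$, and since $q\le m/2$, each such $A'$ meets each $\{z,cz\}$ exactly once. A block $A\supset\{z,cz\}$ must then contain $y$. For this block, \eqref{eq:blocks} is positive at $z$, a contradiction.

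Otherwise no element interchanges two points, so $c$ acts trivially on $Y$. Translating \eqref{eq:blocks}, we find that $1_A-1_{A'}\in Z_{G_u}$ for all blocks $A,A'$ and all $u\in A\triangle A'$, where $G_u$ is the stabilizer of $u$. These stabilizers are distinct, so Lemma \ref{lem:separate} gives $|A\triangle A'|\le2$. But the mean of $|A\setminus\gamma A|$ over $G$ is $q(m-q)/m>1$. This completes the proof of Proposition \ref{prop:prim}.

\section{Quadratic and cubic subfields}\label{sec:small}

Let $K_0$ be the compositum of all real quadratic and all cubic subfields of $K$, and let $d=[K:K_0]$. A \emph{fibre} is the set of the $d$ extensions to $K$ of one embedding of $K_0$.

\begin{lemma}\label{lem:small}
Suppose that $K$ is not rich.
\begin{enumerate}[label=(\roman*)]
\item $K_0$ is $\Q$, a real quadratic or biquadratic field, a cubic field, or the Galois closure of a complex cubic field.
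\item If $\alpha$ is a preperiodic unit of infinite order and some $w_k$, $k\ge1$, has sum zero on every fibre, then the orbit of $\alpha$ ends at a Salem number.
\end{enumerate}
\end{lemma}
\begin{proof}
The embeddings of the compositum of a real quadratic and a cubic field form the set $\{\pm\}\times\{1,2,3\}$. Joining $(+,i)$ to $(-,j)$ for $i\ne j$ makes it a hexagon. Likewise a real $C_2^3$-field gives a cube, and a compositum of degree $9$ of two cubic fields gives the third model graph. Each of these fields has a real embedding $y$, so it is rich by Lemma \ref{lem:model} and cannot lie in $K$. Two distinct cubic fields with compositum of degree less than $9$ are conjugate, and generate their Galois closure. This proves (i).

Suppose in (ii) that the orbit ends at a Pisot number. Lemma \ref{lem:end} gives a maximal subgroup $B\ni c$ with a nonzero fixed vector in $\R[G]w_k$. By Proposition \ref{prop:prim}, $[G:B]\le3$. By the definition of $K_0$, the groups $H$ and $\Gal(L/K_0)$ have the same fixed points on $G/B$, and hence the same orbits. So the $B$-orbits on $X$ are unions of fibres. The fixed vector is then constant on each fibre and has sum zero there, a contradiction.
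\end{proof}

Assume that $K$ is not rich. Call an admissible set $S$ \emph{balanced} if it meets all fibres in the same number of points. As $C_S$ contains the logarithm of a preperiodic unit,
\begin{equation}\label{eq:balanced}
\text{the conclusions of Lemma \ref{lem:salem} hold for every balanced set.}
\end{equation}
If $d\ge3$, there is a balanced set with two points in each fibre, since an involution of a fibre preserves some pair. Hence $d\in\{1,2,4\}$. If $d=1$, then $K$ is of type (E1).

\begin{prop}\label{prop:cubic}
If $K$ contains a complex cubic field and is not rich, then $d=1$.
\end{prop}
\begin{proof}
Let $X_1\subset X$ be the set of extensions of the real embedding of the cubic field. Its stabilizer $G_1$ has index $3$, and $c_\gamma$ preserves $X_1$ only if $\gamma\in G_1$. Suppose that there is a balanced set $S$. It contains half of every fibre, so $S'=S\triangle X_1$ is also balanced. Let $R,R'$ be the subgroups given by \eqref{eq:balanced}. If $\gamma\notin R\cup R'$, then $c_\gamma$ preserves $S\triangle S'=X_1$. So $G=R\cup R'\cup G_1$. But a subgroup of index $i$ contains at most a fraction $1/i$ of $G\setminus R$, and $\frac12+\frac13<1$.

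So no balanced set exists. If $d>1$, this forces $K$ to be a totally imaginary quadratic extension of the cubic field $K_0$. Let $s_i$ take the values $1,-1$ on the $i$th fibre and vanish elsewhere, with $cs_1=-s_1$ and $cs_2=s_3$. Put $u=s_2+s_3$, and let $v$ equal $-2,1,1$ on the three fibres. These vectors are isolated and span $U_X$.

The orbit $G_1u\subset\{\pm s_2\pm s_3\}$ has size $1$, $2$ or $4$. Size $1$ would make the translates of the pair $\{u=1\}$ a partition of $X$, giving a second cubic subfield. As the orbit is $c$-invariant, it follows that $\nu u=-u$ for some $\nu\in G_1$. On $G_1$ we have $\sigma_u\in\{0,\pm1\}$ and $\sigma_v=1$. Off $G_1$ we have $\sigma_u=\pm\frac12$ and $\sigma_v=-\frac12$.

For $f=u+\epsilon v$ with $0<\epsilon<\frac13$, we get $w_1\propto3u+v$ and $F_1\propto\sigma_u+\epsilon\sigma_v$. Suppose that $F_k\propto\sigma_u+z\sigma_v$ with $|z|<\frac13$. Then $S_k$ is $\{\sigma_u>0\}$ or $\{\sigma_u\ge0\}$, and $F_k$ is not constant there. Pairing $\gamma$ with $\gamma\nu$ gives
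\[
|\sigma_v(S_k)|=\tfrac12\#\{\sigma_u=0\}\le\tfrac16|G|\le\sigma_u(S_k).
\]
By \eqref{eq:isolated}, $F_{k+1}$ has the same form. Thus $K$ is rich, a contradiction.
\end{proof}

It remains to consider the case where $T=K_0$ is totally real, of degree $t\le4$, and $d\in\{2,4\}$. We number the fibres $1,\dots,t$, write $b_i$ for their indicator functions, and let $V_T$ be the span of the $\bar b_i$. The subgroup preserving every fibre is denoted by $G_T$.

\section{Quadratic extensions of totally real fields}\label{sec:quadratic}

Let $d=2$, and let $s_i$ take the values $1,-1$ on the $i$th fibre and vanish elsewhere. Suppose that the fibres $1,\dots,j$ are those consisting of real embeddings. Then $U_X=V_T\oplus\R s_1\oplus\dots\oplus\R s_j$. If $j=t$, there is a balanced set and $K$ is real, so $K$ is rich by \eqref{eq:balanced}.

\subsection{The case $j=1$, with $T$ a non-Galois cubic field}
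Let $f=as_1+\sum\tau_ib_i$ be close to $s_1+b_2-b_3$. Then $w_1\propto s_1+b_2-b_3$, and
\[
F_1(\gamma)\propto2(\tau_{\gamma2}-\tau_{\gamma3})+a\ip{s_1}{\gamma s_1}.
\]
The last term vanishes unless $\gamma1=1$, in which case it is near $\pm2$ and the first term is near $\pm4$. So $S_1=\{\gamma:\tau_{\gamma2}>\tau_{\gamma3}\}$. Some element of $G_T$ negates $s_1$, and $\tau_2>\tau_1>\tau_3$. Hence $w_2\propto b_2-b_3$. It follows that $S_2=S_1$ and $w_3\propto w_2$. As $F_2$ is not constant on $S_2$, the field $K$ is rich.

\subsection{The case $j=t-1\ge2$}
Here $c$ is a transposition of $X$, so $G$ contains the element $\nu$ which interchanges the two points of every fibre. Let $f$ be close to $\sum_{i<t}2^is_i+\epsilon\bar b_t$, with $\epsilon>0$ small. Then $w_1\propto s+\bar b_t$, where $s=\sum_{i<t}s_i$. Every $\gamma s$ involves some $s_i$ with $i<t$, so $\ip{\sum_{i<t}2^is_i}{\gamma s}\ne0$. Therefore $S_1$ contains exactly one element of each pair $\{\gamma,\gamma\nu\}$, and $w_2$ has sum zero on every fibre. Since $K$ has a real embedding, Lemmas \ref{lem:salem} and \ref{lem:small} show that $K$ is rich.

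\subsection{The case $t=4$, $j=2$}
In this subsection we use only that $K$ is a quadratic extension of the real biquadratic field $T$ with $j=2$. Take $x_0$ in the first fibre, and identify the fibres with the cosets of $G_T$. For $i=2,3,4$, let $\chi_i$ be the nontrivial character of $G/G_T$ which is trivial on the $i$th coset. Let $G'=\ker\chi_2$ and $E=\R s_1\oplus\R s_2$.

The group $G'$ centralizes $c$ and preserves $E$, whereas $\gamma E\perp U_X$ for $\gamma\notin G'$. For such $\gamma$, the element $\nu=cc_\gamma$ interchanges the two points of every fibre. On $\{\pm s_1,\pm s_2\}$ the group $G'$ acts as $C_2^2$, $C_4$ or $D_4$. The last two cases are those in which $K$ is thin, and also those in which $E$ is irreducible under $G'$.

In the first case, $v=s_1+s_2$ is isolated. For $f$ close to $2v+b_1-b_2+b_3-b_4$, we have $w_1\propto v+b_3-b_4$ and $F_1\propto x\sigma_v+\eta\chi_3+\zeta\chi_4$, with $(x,\eta,\zeta)$ close to $(2,1,0)$. The sign of this function is $\sigma_v$ on $G'$ and $\chi_3$ elsewhere. So by \eqref{eq:isolated} one step replaces $(x,\eta,\zeta)$ by a positive multiple of $(x,\eta,-\zeta)$. By (P1), $K$ is rich.

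\begin{prop}\label{prop:thin}
Let $K$ be thin. A unit $\alpha\in K$ of infinite order wanders if and only if $N_{K/T}(\alpha)=\pm1$.
\end{prop}
\begin{proof}
If $N_{K/T}(\alpha)=\pm1$, then $f\in E$, and every $F_k$ vanishes off $G'$. A fixed point $\beta$ in the orbit would thus be a Salem number. The conjugates $\gamma\beta$, $\gamma\in G'$, are real, so $\gamma\beta=\beta^{\sigma(\gamma)}$ for a character $\sigma$ of $G'$. By \eqref{eq:w}, $\sigma$ would be a matrix coefficient of the irreducible plane $E$. This is impossible, so $\alpha$ wanders.

Now suppose that $N_{K/T}(\alpha)\ne\pm1$ and that $\alpha$ wanders. We drop the index $k\ge1$ and mark the next step by a prime. Let $\varepsilon$ equal $1$ on $S_k$ and $-1$ elsewhere, and normalize \eqref{eq:w} as $w'=\frac4{|G|}\sum_\gamma\varepsilon(\gamma)\gamma w$. Write
\[
F(\gamma)=\ip f{\gamma w}=g(\gamma)+\ip f{\gamma u},\qquad g=\xi\chi_2+\eta\chi_3+\zeta\chi_4,
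\]
where $u$ is the projection of $w$ to $E$. We always have $u\ne0$, since $T$ has no wandering points \cite[\S3]{FPZ22}. Let $g_i$ be the value of $g$, and $\theta_i$ the mean of $\varepsilon$, on the $i$th coset. The $\theta_i$ lie in a fixed finite set. Pairing $\gamma$ with $\gamma\nu$ shows that $\theta_ig_i\ge0$. Moreover,
\begin{equation}\label{eq:thin}
\begin{gathered}
\xi'=(\theta_1+\theta_2-\theta_3-\theta_4)\xi,\qquad\eta'=(\theta_1-\theta_2+\theta_3-\theta_4)\eta,\\
\zeta'=(\theta_1-\theta_2-\theta_3+\theta_4)\zeta.
\end{gathered}
\end{equation}
The function $g$ is proportional to the logarithm of the totally real unit $N_{L/T}(M^k(\alpha))$. So it vanishes everywhere or nowhere. It is nonzero for $k=0$, and $g_1'=\sum\theta_ig_i\ge|g_3|+|g_4|$. Hence it never vanishes, and $\theta_3,\theta_4$ are the signs of $g_3,g_4$.

Put $\kappa=2-|\theta_1|-|\theta_2|$. Only those $\gamma$ with $\varepsilon(\gamma\nu)=-\varepsilon(\gamma)$ contribute to $u'$. They lie in $G'$, and there are $\kappa|G|/4$ of them. By irreducibility, $\frac4{|G|}\sum_{G'}\ip e{\gamma u}^2=\|u\|^2$ for every unit vector $e\in E$. The triangle and Cauchy--Schwarz inequalities now give
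\begin{equation}\label{eq:growth}
\|u'\|\le\min\{\kappa,\sqrt\kappa\}\,\|u\|.
\end{equation}
In particular, $\kappa>0$ at every step.

We claim that $\|g\|/\|u\|$ is bounded along the orbit. Suppose that it is very large at some step. By \eqref{eq:step} we have $|F|\le F(1)$, so $|g_i|\le g_1+O(\|u\|)$, and $\theta_1=1$. Then $|\theta_2|<1$, which implies $g_2=O(\|u\|)$. So $g_3+g_4=-g_1+O(\|u\|)$, and if one of $g_3,g_4$ is positive, it is $O(\|u\|)$. Consequently
\[
g_2'=\theta_1g_2+\theta_2g_1+\theta_3g_4+\theta_4g_3=(\theta_2\pm1)g_1+O(\|u\|).
\]
Thus both $g_1'\ge g_1$ and $|g_2'|$ are very large compared with $\|u'\|$. This gives $\kappa'=0$, and the claim follows.

Since $g_3,g_4=-\xi\pm(\eta-\zeta)$, we have $|\xi|\ne|\eta-\zeta|$. Suppose first that $|\xi|<|\eta-\zeta|$ at every step. Then $\theta_3=-\theta_4$, and
\[
|\eta'\zeta'|=\big(4-(\theta_1-\theta_2)^2\big)|\eta\zeta|\ge2\kappa|\eta\zeta|.
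\]
So $|\eta\zeta|/\|u\|^2$ at least doubles at each step, and the claim forces $\eta\zeta=0$. Say $\zeta=0$; the other case is symmetric. Then $g$ has the sign of $\eta\chi_3$, so $|\eta'|=\sum|\theta_i|\,|\eta|\ge2|\eta|$ at every step. As $\|u'\|\le\sqrt2\|u\|$, this contradicts the claim.

So $|\xi|>|\eta-\zeta|$ at some step. Then $\xi'=2|\xi|+(\theta_1+\theta_2)\xi>0$. Because $|\theta_1-\theta_2|\le2-|\theta_1+\theta_2|$, \eqref{eq:thin} shows that $\xi>|\eta-\zeta|$ at all later steps. From then on $\theta_3=\theta_4=-1$, and each step multiplies $\xi/\|u\|$ by at least
\[
(2+\theta_1+\theta_2)/\min\{\kappa,\sqrt\kappa\}\ge1.
\]
This expression takes finitely many values, so by the claim it eventually equals $1$. Then $\theta_1,\theta_2\le0$ and $\kappa\le1$. As $g_1+g_2=2\xi>0$ and $F(1)>0$, it follows that $\theta_1=0$ and $\theta_2=-1$.

Hence $\ip f{\gamma u}$ has no zero on $G_T$, and $S_k$ is the subset of $G_T$ where it is positive. On $G_T$ this function is a linear combination of two characters with values $\pm1$, and it is positive at $1$. So $S_k$ is the kernel of one of them. By (P2), $\alpha$ is preperiodic, a contradiction.
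\end{proof}

The three subsections together give:

\begin{prop}\label{prop:quadratic}
Suppose that $K$ is not rich, $T=K_0$ is totally real, and $d=2$. Then either $j=0$, or $j=1<t$ and $T$ is Galois, or $K$ is thin. In the first two cases $K$ is of type (E1) or (E2).
\end{prop}

\section{Quartic extensions of totally real fields}\label{sec:quartic}

\begin{prop}\label{prop:quartic}
Suppose that $K$ is not rich, $T=K_0$ is totally real, and $d=4$. Then $K$ is exceptional.
\end{prop}
\begin{proof}
Fix a balanced set $S$, and let $R$ and $v$ be given by \eqref{eq:balanced}. The field $K$ is totally imaginary, so we may assume $t\ge2$. Each of the three splittings of a fibre into two pairs defines a line in $V_X$, spanned by the function equal to $1$ on one pair and $-1$ on the other. The group $G$ permutes these $3t$ orthogonal lines. On the $i$th fibre, $c$ fixes one such function $s_i$ and negates the other two. Put $\Lambda=\{\R s_1,\dots,\R s_t\}$.

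Both $v$ and $2\cdot\bar1_S=\sum\pm s_i$ lie in $\bigoplus\R s_i$. For $\gamma\notin R$, the element $c_\gamma$ preserves the fibres and negates $\bar1_S$, so it negates every $s_i$. Hence
\begin{equation}\label{eq:lines}
\gamma\Lambda\cap\Lambda=\emptyset\qquad\text{for all }\gamma\notin R.
\end{equation}

\emph{Case 1: $\Lambda$ lies in one $G$-orbit.} By \eqref{eq:lines} it lies in one $R$-orbit. Since $R$ preserves $\R v$, after scaling $v$ and changing signs we have $v=\sum s_i$. So $R$ permutes the $s_i$ up to a common sign, and it is transitive on $Y=\{\pm s_i\}$. Join $s_i$ to $-s_j$ for $i\ne j$.

For $t=3$ or $4$, this makes $Y$ a hexagon or a cube, and $g_0(-s_i)=-g_0(s_i)$. For $f$ close to $\sum g_0(s_i)s_i$, the vector $w_1$ is proportional to the sum of the elements of $\{g_0>0\}$. By \eqref{eq:lines}, $F_1$ vanishes off $R$. On $R$ it is proportional to $(Ag)(\gamma y)$, where $g(u)=\frac14\ip fu$ is close to $g_0$ and $A$ is the operator in the proof of Lemma \ref{lem:model}. By that lemma $K$ is rich, a contradiction.

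So $t=2$. Let $\pm v_1,\dots,\pm v_m$ be the translates of $v$. By \eqref{eq:lines} they give distinct splittings of each fibre, so $m\in\{2,3\}$. If $m=2$, consider the map $x\mapsto(v_1(x),v_2(x))$ on $X$. If $m=3$, consider $x\mapsto(v_1(x),v_2(x),v_3(x))$ modulo a common sign. In either case the map is $G$-equivariant to a set of four points, and bijective on each fibre. So $K$ is the compositum of $T$ and a totally imaginary quartic field not containing $T$. As $K_0=T$, it is of type (E5).

\emph{Case 2: $\Lambda$ meets several orbits.} The orbits have size $t$ or $2t$, and $\Lambda$ meets one of size $t$. An orbit $O$ of size $t$ corresponds to a quadratic extension of $T$ inside $K$, with $j=|O\cap\Lambda|$. This extension is not rich, so Proposition \ref{prop:quadratic} applies to it. In particular $T$ is Galois. As $G_T$ fixes a line of $\Lambda$, we have $G_T\subset R$.

A line of $\Lambda$ in an orbit of size $2t$ is moved out of $\Lambda$ by $G_T$, so it does not occur in $v$. Let $O$ be an orbit of size $t$ on whose span $v$ has nonzero projection. If the corresponding field were thin, then $G'\subset R$ by \eqref{eq:lines}, and this projection would span a $G'$-invariant line in the irreducible plane $E$. So $|O\cap\Lambda|=1$. The group $R$ preserves that line, and therefore $R=G_T$. By \eqref{eq:lines}, the lines of $\Lambda$ lie in distinct orbits. So $t\le3$, and every $s_i$ is isolated. Write $\sigma_i=\sigma_{s_i}$.

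Let $t=3$. There are three orbits, so $K=T(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$, with $a_i$ positive only under the $i$th embedding $\iota_i$ of $T$. The function $\sigma_i$ is the character of $G_T$ belonging to $T(\sqrt{\iota_ia_i})$, extended by zero. If two of these characters agree, then $K$ is of type (E4). Otherwise they are independent, since all three equal $-1$ at $c_\gamma$ for $\gamma\notin R$. For $f$ close to $s_1+s_2+s_3$, the function $F_1$ is then proportional to one close to $\sigma_1+\sigma_2+\sigma_3$. Lemma \ref{lem:model} for the cube shows that $K$ is rich, a contradiction.

Let $t=2$. If there are three orbits, then $K$ is of type (E3). Otherwise we may assume that $\R s_1$ has stabilizer $G_T$, and that $\R s_2$ has a stabilizer $G_2$ of index $2$ in $G_T$. For $\gamma\in G_T\setminus G_2$, the element $c_\gamma$ fixes $s_1$ and negates $s_2$. So $\sigma_1$ and $\sigma_2$ are distinct characters on $G_2$. For $f$ close to $s_1+2s_2$ we have $F_1\propto a\sigma_1+b\sigma_2$ with $0<a<b$. Its sign is $\sigma_2$ on $G_2$ and $\sigma_1$ on $G_T\setminus G_2$. Thus $\sigma_1(S_1)=\sigma_2(S_1)=|G_2|/2$, and $F_2\propto F_1$. Since $F_1$ is not constant on $S_1$, the field is rich, again a contradiction.
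\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:small} and Propositions \ref{prop:cubic}, \ref{prop:quadratic} and \ref{prop:quartic}, a field which is neither exceptional nor thin is rich. For a unit we have $h(\alpha)=\|\ell(\alpha)\|_1/2n$. A nonempty open cone contains a positive proportion of the lattice points in a large ball, so Lemma \ref{lem:nonunit} gives (i). In a thin field the units of relative norm $\pm1$ form a group of rank $5-3=2$, so (ii) follows from Lemma \ref{lem:nonunit} and Proposition \ref{prop:thin}.

For (iii), it suffices to consider a unit $\alpha$ of infinite order. In a CM-field, $\ell(\alpha)\propto\ell(\alpha\bar\alpha)$, so we may pass to the real subfield. The other fields in (E1) have no wandering points by \cite[\S\S1, 3, 5]{FPZ22}.

In types (E2)--(E4), the space $U_X$ is spanned by $V_T$ and one isolated vector for each subfield $T(\sqrt a)$ with $a$ once positive. The associated functions $\sigma_v$ are nontrivial quadratic characters of $G_T$, extended by zero. In type (E4) there are three of them, but two coincide. So for $k\ge1$,
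\begin{equation}\label{eq:two}
F_k=g_k+x_k\sigma+x_k'\sigma',
\end{equation}
where $g_k$ is constant on the cosets of $G_T$, and $\sigma\ne\sigma'$ are such characters (the last term may be absent). By \eqref{eq:step} and \eqref{eq:isolated}, $x_{k+1}=x_k\sigma(S_k)/|H_k|$, and likewise for $x_k'$.

Suppose that $\alpha$ wanders. As $T$ has no wandering points, $x_k$ and $x_k'$ never both vanish. For large $k$, the set of characters with nonzero coefficient is constant, and $H_k$ is the intersection of their kernels. If there is one such character, then $S_k$ contains just one of the two cosets of $H_k$ in $G_T$. If there are two, it contains one or three of the four cosets, since otherwise a coefficient would vanish at the next step. In both cases $|x_k|$ and $|x_k'|$ are eventually constant, and $G_T\not\subset S_k$. The latter gives $g_k(1)\le|x_k|+|x_k'|$. So $M^k(\alpha)$ is bounded, and the orbit is finite by Northcott's theorem. This is a contradiction.

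Finally, let $K$ be of type (E5). Let $\epsilon$ equal $\pm1$ on the two embeddings of the quadratic field $T$; we use the same letter for its character. Let $s$ equal $\pm1$ on the two conjugate pairs of embeddings of the quartic field. Then $s$, $s\epsilon$ and $\epsilon$ are isolated and span $U_X$. The function $\sigma=\sigma_s$ is a character of a subgroup $R$ of index $m\in\{2,3\}$, extended by zero. If $\epsilon$ is trivial on $R$, then $R=G_T$ and \eqref{eq:two} applies. Otherwise $\sigma$, $\sigma\epsilon$ and $\epsilon$ are distinct nontrivial characters of $R$, because some conjugate of $c$ negates $s$.

If $\{f>0\}$ consists of two conjugate pairs, then $w_1$ is a multiple of one of our basis vectors, and $S_1$ is a subgroup. Otherwise, after inverting $\alpha$ and changing signs, $\{f>0\}$ is the pair where $s=\epsilon=1$. Then
\[
F_1\propto a\sigma+b\sigma\epsilon+q\epsilon,\qquad|a-b|\le q\le a+b.
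\]
If $q=0$, then $S_1$ is a subgroup. If $q>0$, then $S_1$ consists of the $\gamma\in R$ with $\sigma=\epsilon=1$ and the $\gamma\notin R$ with $\epsilon=1$. So one step replaces $(a,b,q)$ by a positive multiple of $(a,b,(2m-1)q)$. This continues until $q>a+b$, when $S_k=\ker\epsilon$. In every case $\alpha$ is preperiodic by (P2). This proves Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:primitive}}

We may assume that $|G|\ge200^{200}$. The action on $X$ is primitive and not regular, so distinct points have distinct stabilizers. Every nontrivial normal subgroup is transitive on $X$, so $G$ acts faithfully on every nonzero submodule of $V_X$.

We will cover the logarithms of the preperiodic units by finitely many semialgebraic cones. The density of the lattice points in such a cone is its standard Gaussian measure in $U_X$. Hyperplanes can be ignored. Below, $C_0,C_1,\dots$ are absolute constants.

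\subsection{Orbits ending at a Salem number}
Suppose that $f\in C_S$ and that the orbit ends at a Salem number of degree $2m$. By Lemma \ref{lem:end}, $G$ acts faithfully on its conjugates, so $|G|\le2^mm!$. Each $c_\gamma$ fixes one reciprocal pair and inverts all other conjugates. So the $c_\gamma$ generate an abelian normal subgroup of order at least $2^{m-1}$ (compare \cite{CM}). This subgroup is regular on $X$. Hence $c$ has at most $n$ conjugates, and $\log|G|=O(\log^2n)$.

By Lemma \ref{lem:salem}, $S$ consists of half of the $n/2$ conjugate pairs in $X$, and some $c_\gamma$ exchanges it with its complement. There are at most $n2^{n/4}$ such sets. By symmetry, each $C_S$ has measure at most $\binom{n/2}{n/4}^{-1}\le n2^{-n/2}$. The total is at most $n^22^{-n/4}=O(|G|^{-1})$.

\subsection{Orbits ending at a Pisot number}
By Lemma \ref{lem:end}, there is a maximal subgroup $B\ni c$, with $G$ faithful on $Y=G/B$, such that the subspace
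\[
E_f=\Hom_G(V_X,V_Y)f\subset U_Y
\]
meets $P_B$. Put $m=|Y|$. Then $m^m\ge|G|$, and so $m\ge200$.

\begin{lemma}\label{lem:gauss}
For each such $B$, and for a standard Gaussian vector $f\in U_X$, the probability that $E_f$ meets $P_B$ is at most $C_1^mm^{-m/64}$.
\end{lemma}
\begin{proof}
We first bound $\dim E_f$. The group $H$ fixes at most one point of $Y$. Let $\lambda m$ points of $Y$ lie in $H$-orbits of length $2$. Then a given $u\in Y$ lies in an orbit $\{u,u'\}$ of length $2$ for exactly $\lambda n$ conjugates of $H$. By maximality, such a conjugate is determined by $u'$. So $\lambda n<m$. If $\lambda>0$, the translates of $\{u,u'\}$ form a connected regular graph with $n$ edges. It is not a cycle, by our hypothesis on $G$, so $n\ge3m/2$. Hence $\lambda\le2/3$. Counting the $H$-orbits on $Y$ gives
\[
\dim E_f\le\dim V_Y^H\le\lambda m/2+(1-\lambda)m/3\le4m/9,
\]
whereas $\dim U_Y\ge(m-1)/2$.

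Next we describe the law of $E_f$. Let $\rho$ be an irreducible real representation with endomorphism algebra $D$. The space $\Hom_G(V_X,\rho)f$ is the $D$-span of independent Gaussian vectors in $\rho^c$. So it is a uniformly distributed $D$-subspace of fixed dimension, and these subspaces are independent for inequivalent $\rho$. The space $E_f$ is their direct sum over an orthogonal decomposition of $V_Y$ into irreducibles. Fix one value $E^0$ of $E_f$ with these dimensions. Let $Q$ be the orthogonal projection onto the orthogonal complement of $E^0$ in $U_Y$.

Put $a=|G|^{-1/2}\sum_\gamma\xi_\gamma\gamma$, with independent standard normal $\xi_\gamma$. By Schur orthogonality, the $\rho(a)$ are independent square matrices over the algebras $D$, with independent identically distributed Gaussian entries, and $\mathbb E\|av\|^2=\|v\|^2$. Each has operator norm at most $C_0$ with probability at least $1/2$ \cite[\S4.4]{Ver}. So the event $\|a|_{V_Y}\|\le C_0$ has probability at least $2^{-m}$. This event is invariant under multiplying each $\rho(a)$ on the right by a unitary matrix. Conditionally on it, $\{u\in U_Y:Qau=0\}$ therefore has the same law as $E_f$.

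Every element of $P_B$ is within $m^{-1/2}$ of a vector $p=e_y-\mu$, where $\mu$ is a probability vector on $Y\setminus\{y\}$ with entries in $m^{-1}\Z$. There are at most $4^m$ such $p$. So the probability in the lemma is at most
\begin{equation}\label{eq:net}
8^m\max_p\ \mathbb P\big(\|Qap\|\le C_0m^{-1/2}\big).
\end{equation}

Fix $p$. The covariance $\Sigma$ of the Gaussian vector $ap\in V_Y$ commutes with $G$. Put $\delta=200^{-4}/4$, and let $V_0$ be the sum of the eigenspaces of $\Sigma$ with eigenvalue below $\delta/m$. We claim that $q=\dim V_0\le m/50$. Assume $q>0$, let $P_0$ be the projection onto $V_0$, and consider the unit vectors $v_u=\sqrt{m/q}\,P_0e_u$. From $\|P_0p\|^2=\tr(P_0\Sigma)\le q\delta/m$ we get
\[
\Big\|v_y-\sum_u\mu(u)v_u\Big\|\le\sqrt\delta.
\]
Taking the inner product with $v_y$, we find $u\ne y$ with $\|v_y-v_u\|\le1/200$. The graph $G\{y,u\}$ is connected, so at least $200$ vertices $z$ are within distance $200$ of $y$. They satisfy $\ip{v_y}{v_z}\ge\frac12$. Since $\sum_z\ip{v_y}{v_z}^2=m/q$, the claim follows.

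The space $\operatorname{im}Q\cap V_0^\perp$ thus has dimension
\[
j\ge\frac{m-1}2-\frac{4m}9-\frac m{50}\ge\frac m{32}.
\]
The projection of $ap$ to it has density at most $(m/2\pi\delta)^{j/2}$. Multiplying by the volume of a ball, we bound the probability in \eqref{eq:net} by $C_2^j/\Gamma(j/2+1)\le C_3^mm^{-m/64}$.
\end{proof}

By a theorem of Pyber (see \cite{Lub}), there is an absolute constant $b$ such that every finite group has at most $m^b$ core-free maximal subgroups of index $m$. This rests on the classification of finite simple groups, which we use nowhere else. The units whose orbits end at a Pisot number therefore have upper density at most
\[
\sum_{m^m\ge|G|}m^bC_1^mm^{-m/64}\le|G|^{-1/65}\sum_{m\ge1}m^bC_1^mm^{-m/64+m/65}.
\]
The last series converges, and Theorem \ref{thm:primitive} follows.

\begin{rmk}\label{rmk:sharp}
Let $K$ be totally real with $G=S_n$. A unit is preperiodic if $f$ is negative off $x_0$. This cone contains the set where $-n^{-1/2}<f(x)<0$ for all $x\ne x_0$, which has volume at least $n^{-n/2}$ and on which $\|f\|^2\le n+1$. So the preperiodic units have lower density at least $|G|^{-1/2-o(1)}$, and $1/65$ cannot be replaced by a number greater than $1/2$.
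\end{rmk}

\end{document}
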